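\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}\def\N{\mathbb{N}}\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}\def\Z{\mathbb{Z}}
\def\Sc{\mathcal{S}}\def\D{\mathcal{D}}\def\W{\mathcal{W}}\def\Nn{\mathcal{N}}
\def\vec{\mathbf}

\begin{document}

\title{There is no decision method for the classical integrability of differential-algebraic Pfaffian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is decidable whether a polynomial system of partial differential equations has a smooth solution on some open set. We prove that the same question for solutions of class $C^k$ is undecidable for every finite $k$, already with three independent variables. For classical solutions it is $\Sigma^1_1$-complete. More precisely, the sets of parameters for which a polynomial family of systems has a local classical solution are exactly the effectively analytic sets. For H\"older solutions they are exactly the effective $F_\sigma$ sets.
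\end{abstract}

\section{Introduction}

Let $\vec x=x_1,\dots,x_m$ be real independent variables and let $\vec y,\vec z$ be finite tuples of complex valued unknowns. We study \emph{differential-algebraic Pfaffian systems} of the form
\begin{equation}\label{sys}
\Sigma:=\left\{\begin{array}{l}
\dfrac{\partial\vec y}{\partial\vec x}=\vec f(\vec x,\vec y,\vec z),\\[2mm]
\vec g(\vec x,\vec y,\vec z)=0,\end{array}\right.
\end{equation}
where $\vec f=(f_{ij})$ and $\vec g=(g_l)$ are polynomials over $\Q(i)$. Every polynomial system of partial differential equations can be written in this way. The graphs of the solutions are integral manifolds of the Pfaffian forms $dy_i-\sum_jf_{ij}dx_j$ and $g_l\,dx_1$.

We call $\Sigma$ \emph{$C^k$-integrable} if it has a solution with $\vec y\in C^{k+1}$ and $\vec z\in C^k$ on \emph{some} nonempty open subset of $\R^m$. For $k=0$ we speak of \emph{classical} solutions and \emph{classical integrability}. If moreover $\vec z\in C^{k,\alpha}$, we call $\Sigma$ \emph{$C^{k,\alpha}$-integrable}. Finally, $\Sigma$ is \emph{weakly integrable} if (\ref{sys}) holds almost everywhere on some nonempty open set, with $\vec y\in W^{1,1}_{\rm loc}$ and $\vec z\in L^1_{\rm loc}$. No point, domain, initial value or boundary value is ever prescribed.

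The search for integrability criteria runs from Pfaff and Frobenius to Cartan and Kuranishi. For smooth solutions, differential algebra gives a complete answer \cite{Ritt,Seid}:

\medskip\noindent\textbf{Ritt--Seidenberg Theorem} \emph{The system $\Sigma$ has a smooth solution on some open set if and only if it has an analytic one, if and only if it generates a proper differential ideal over $\C(\vec x)$. This can be decided by an algorithm.}\medskip

Explicit bounds for this algorithmic problem are given in \cite{GKO,GL}. D'Alfonso, Jeronimo and Solern\'o \cite{DJS} treat the systems (\ref{sys}) in which $\vec z$ is absent, and obtain a decision method of triply exponential complexity. For those systems every classical solution is smooth, so their method decides classical integrability as well.

Once $\vec z$ is present, a solution need not have the derivatives that prolongation requires, and the question is whether some other method can take its place. The undecidability results known to us do not answer it. Ja\'skowski and Adler \cite{Adler} prescribe the domain of the solution (see \cite{DL89}), and Denef and Lipshitz \cite[Theorem 4.11]{DL84} ask for a power series at a prescribed singular point. We show that no such method exists, whatever finite smoothness is required.

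\begin{theorem}\label{thmA}
Fix $k\ge0$. No algorithm decides whether a system (\ref{sys}) with $m=3$ is $C^k$-integrable. More precisely, from a polynomial $Q$ with integer coefficients one can compute such a system which is $C^k$-integrable if $Q$ has a zero in natural numbers, and is not even weakly integrable otherwise.
\end{theorem}

For $k\geq1$ this is the undecidability of the existence of three-dimensional $C^k$ integral manifolds of polynomial Pfaffian forms with an independence condition.

We also determine exactly how hard the problem is. A \emph{family} $\Sigma_{\vec c}$ is a system (\ref{sys}) whose polynomials, still over $\Q(i)$, also involve parameters $\vec c\in\R^\ell$. By Seidenberg's elimination theory, the parameters giving a smooth solution form a constructible set. The next result describes the other solvability loci, in the same way as the Davis--Putnam--Robinson--Matiyasevich theorem describes those of Diophantine equations. The classes $\Sigma^1_1$ (effectively analytic) and $\Sigma^0_2$ (effectively $F_\sigma$) are recalled in Section \ref{tools}.

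\begin{theorem}\label{thmB}
Let $S\subseteq\R^\ell$.
\begin{enumerate}
\item[(i)] There is a family with $S=\{\vec c:\Sigma_{\vec c}\text{ is classically integrable}\}$ if and only if $S$ is $\Sigma^1_1$.
\item[(ii)] Let $k\ge0$ and let $\alpha\in(0,1]$ be rational. There is a family with $S=\{\vec c:\Sigma_{\vec c}\text{ is $C^{k,\alpha}$-integrable}\}$ if and only if $S$ is $\Sigma^0_2$.
\end{enumerate}
In both cases the family can be chosen so that $\Sigma_{\vec c}$ is not weakly integrable for $\vec c\notin S$.
\end{theorem}

\begin{corollary}\label{corC}
For a suitable fixed $m$, classical integrability is $\Sigma^1_1$-complete and $C^{k,\alpha}$-integrability is $\Sigma^0_2$-complete. There is a one-parameter family whose set of classically integrable members is not Borel. There is a system which has a classical solution, but none with $\vec z$ H\"older continuous and none which is computable.
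\end{corollary}

In particular, classical integrability cannot be characterized by any countable list of algebraic conditions on the coefficients, however they are combined by countable unions, intersections and complements. Separating real and imaginary parts, all three statements hold as well for real solutions of systems over $\Q$.

The proof couples two mechanisms on the Heisenberg group. The first is a bilinear equation which has solutions of class $C^k$ but no smooth one, so that it forces some CR function to be irregular. The second is a linear equation which an irregular CR function can satisfy only if an arithmetic condition holds. The first is built by an iteration in the manner of Nash \cite{Nash} and K\"all\'en \cite{Kallen}. Its closest precedents are the continuous maps into balls of L\o w \cite{Low} and Forstneri\v c \cite{Forst}, and the dimension count in Lemma \ref{count} follows the idea of \cite{Forst}. The second rests on the phenomena behind Lewy's example \cite{Lewy} and the exceptional parameters of Folland and Stein \cite{FS}. Our use of a right hand side whose coefficients are all nonzero is modelled on \cite{DL84}. Part (i) of Theorem \ref{thmB} needs one more observation: for classical solutions the frequencies in the iteration may be arbitrarily sparse, and this lets us avoid the small denominators of \emph{every} irrational number.

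Section \ref{sec2} builds a class of systems and proves a criterion for their integrability in terms of operators on the Schwartz space. Section \ref{sec3} applies the criterion to prove the results above.

\section{A spectral criterion for the integrability of a class of Pfaffian systems}\label{sec2}

\subsection{Notations}

We write $\N=\{0,1,\dots\}$. Fix $d\ge1$ and put $m=2d+1$. The Heisenberg group $H$ is $\R^m$, with coordinates $\vec x=(u,v,t)\in\R^d\times\R^d\times\R$ and product
\[(u,v,t)(u',v',t')=(u+u',\,v+v',\,t+t'+u\cdot v').\]
The maps $\delta_r(u,v,t)=(ru,rv,r^2t)$ and $\iota(u,v,t)=(u,-v,-t)$ are automorphisms. The fields
\[X_j=\partial_{u_j},\qquad Y_j=\partial_{v_j}+u_j\partial_t,\qquad T=\partial_t\]
are left invariant, and homogeneous under $\delta_r$ of \emph{weights} $1,1,2$. A \emph{word} $W$ is a composition of these fields. Its length is $|W|$, and its weight satisfies $|W|\le{\rm wt}\,W\le2|W|$. The operators $u_j,Y_j,T$ commute with each other, and
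\begin{equation}\label{words}
\partial_v^\beta\partial_u^\alpha\partial_t^n=(Y-uT)^\beta X^\alpha T^n .
\end{equation}
So a partial derivative of order $n$ is a combination of words of length exactly $n$, whose coefficients are polynomials of degree at most $n$.

Put $D=-iT$ and $L_j=X_j-iY_j$. A function killed by $L_1,\dots,L_d$ is called \emph{CR}. We denote by $\D^t$ and $\D^*$ the formal transpose and adjoint of an operator $\D$. Thus $\overline{\D^*\Psi}=\D^t\overline\Psi$ and $L_j^t=-L_j$. The $L_j$ commute, and $[L_j,L_l^*]$ is $2D$ if $j=l$ and $0$ otherwise. The \emph{mirror} of $\D$ is the operator $F\mapsto(\D(F\circ\iota))\circ\iota$. The mirror of $L_j$ is $X_j+iY_j$.

Let $\Gamma=\Z^m$, a subgroup of $H$. Given a left translate $\Gamma'$ of $\Gamma$, a bounded family $(\Psi_\gamma)_{\gamma\in\Gamma'}$ in the Schwartz space $\Sc(H)$, and $r\geq1$, we set
\[\mathsf S_r(\Psi_\gamma)(p):=\sum_{\gamma\in\Gamma'}\Psi_\gamma(\gamma^{-1}\delta_rp).\]
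Every orbit $\Gamma p$ has exactly one point in each half-open unit cube. Hence, for $\D$ left invariant and homogeneous of weight $w$,
\begin{equation}\label{sum}
\D\,\mathsf S_r(\Psi_\gamma)=r^w\mathsf S_r(\D\Psi_\gamma),\qquad
|\mathsf S_r(\Psi_\gamma)|\le C\sup_{\gamma,q}\,(1+|q|)^{m+1}|\Psi_\gamma(q)|.
\end{equation}

\subsection{From higher order systems to Pfaffian systems}\label{convert}

Consider finitely many unknowns $F$, each with an assigned \emph{order} $o(F)\ge1$, and polynomial equations in $\vec x$ and the derivatives $\partial^\alpha F$ with $|\alpha|\le o(F)$. Take as $\vec y$ the derivatives with $|\alpha|<o(F)$ and as $\vec z$ those with $|\alpha|=o(F)$. This gives a system (\ref{sys}). A solution with $F\in C^{o(F)+k}$ for all $F$ makes it $C^k$-integrable. Conversely, a weak solution of it gives functions $F\in W^{o(F),1}_{\rm loc}$ that satisfy the original equations almost everywhere.

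A parameter $c$ can be turned into an \emph{unknown constant} by adding the equations $\partial c/\partial\vec x=0$. On a connected open set, $c$ is then constant in every weak solution.

\subsection{Packets and tests}

On $\R^d$, with coordinates $s$ and inner product $\langle\psi,\chi\rangle=\int\psi\overline\chi$, let
\[g(s)=e^{-|s|^2/2},\qquad a_j=s_j+\partial_j,\qquad a_j^*=s_j-\partial_j .\]
We use the standard facts that a function is in $\Sc(\R^d)$ if and only if its Hermite coefficients decay rapidly, and that each Schwartz seminorm of the Hermite functions grows polynomially with the index.

\begin{lemma}\label{div}
There are continuous operators $S_j,S_j'$ on $\Sc(\R^d)$ such that $\sum_ja_jS'_j=1$, and $\sum_ja_j^*S_j\psi=\psi$ whenever $\langle\psi,g\rangle=0$.
\end{lemma}
\begin{proof}
The operator $\mathcal H=\sum a_j^*a_j$ is diagonal in the Hermite basis, with spectrum $2\N$ and kernel $\C g$. Also $\sum a_ja_j^*=\mathcal H+2d$. Take $S_j'=a_j^*(\mathcal H+2d)^{-1}$ and $S_j=a_j\mathcal H^{-1}$, where $\mathcal H^{-1}g:=0$.
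\end{proof}

A \emph{packet} is a function $\Psi\in\Sc(H)$ whose Fourier transform in $t$ vanishes for frequencies outside a compact subset of $(0,\infty)$. By Fourier inversion in $(v,t)$, the packets are exactly the functions
\[\Psi(u,v,t)=\iint\check\Psi\Big(\sqrt\tau\,u+\frac{\eta}{\sqrt\tau},\,\eta,\,\tau\Big)e^{i\eta\cdot v+i\tau t}\,d\eta\,d\tau,\]
where the \emph{profile} $\check\Psi(s,\eta,\tau)$ is a Schwartz function supported in a compact range of positive $\tau$. Multiplying the profile by $\tau^\lambda$ defines $D^\lambda$ on packets, for all real $\lambda$. A continuous operator $S$ on $\Sc(\R^d)$, applied to the profile in the variable $s$, defines an operator $S^\#$ on packets. Differentiating under the integral sign gives, on packets,
\begin{equation}\label{dict}
X_j=D^{1/2}\partial_j^\#,\quad -iY_j=D^{1/2}s_j^\#,\quad L_j=D^{1/2}a_j^\#,\quad L_j^*=D^{1/2}(a_j^*)^\#.
\end{equation}
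So the CR packets are those with profile $\mu(\eta,\tau)g(s)$. If $\Psi$ is such a packet and $\psi\in\Sc(\R^d)$, we denote by $\Psi[\psi]$ the packet with profile $\mu(\eta,\tau)\psi(s)$. The map $\psi\mapsto\Psi[\psi]$ is linear and continuous.

\begin{lemma}\label{poly}
Let $\Psi$ be a packet with $L^\beta\Psi=0$ for all $|\beta|>n$. Then $\Psi=\sum_{|\alpha|\le n}(L^*)^\alpha\Psi^{(\alpha)}$, where the $\Psi^{(\alpha)}$ are CR packets depending linearly on $\Psi$.
\end{lemma}
\begin{proof}
Since $a_j(Pg)=(\partial_jP)g$, the quotient $\check\Psi/g$ is a polynomial in $s$ of degree at most $n$. Expand $\check\Psi$ in the orthogonal functions $(a^*)^\alpha g$, $|\alpha|\le n$, and use (\ref{dict}).
\end{proof}

An operator $A=\sum c_{\alpha\beta}s^\alpha\partial^\beta$ is said to have \emph{weight} $w_A$ if all the numbers $w_A-|\alpha|-|\beta|$ which occur are even and nonnegative. We then put
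\[A^h:=\sum c_{\alpha\beta}\,D^{(w_A-|\alpha|-|\beta|)/2}(-iY)^\alpha X^\beta .\]
This is a left invariant differential operator, homogeneous of weight $w_A$ and of order at most $w_A$. By (\ref{dict}), on packets we have
\begin{equation}\label{hom}
A^h=D^{w_A/2}A^\#,\qquad (A^h)^*=D^{w_A/2}(A^*)^\#.
\end{equation}

\begin{definition}
A \emph{test} is a pair $(A,B)$ of such operators, with given weights $w_A,w_B$. It is
\begin{itemize}
\item \emph{solvable} if $A\psi=Bg$ for some $\psi\in\Sc(\R^d)$;
\item \emph{nearly solvable} if there are an unbounded set $\Lambda\subseteq[1,\infty)$ and functions $\psi_r$, $r\in\Lambda$, such that the family $r^{-1}\psi_r$ and, for each $n$, the family $r^n(A\psi_r-Bg)$ are bounded in $\Sc(\R^d)$;
\item \emph{obstructed} if $A^*\chi=0$ and $\langle\chi,Bg\rangle\ne0$ for some $\chi\in\Sc(\R^d)$.
\end{itemize}
\end{definition}

\subsection{A regularity lemma}

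We first show that an obstructed test forces regularity.

\begin{lemma}\label{reg}
Let $(A,B)$ be an obstructed test, $K\in\N$ and $n=K+d+2$. Let $G,U,E$ be locally integrable on an open set $\Omega\subseteq H$ and suppose that, as distributions,
\[L_jG=0\quad(1\le j\le d),\qquad A^hU=B^hG+E,\qquad T^nE\in L^1_{\rm loc}(\Omega).\]
Then $G\in C^K(\Omega)$.
\end{lemma}

\begin{proof}
Let $\zeta=t+i|u|^2/2$, so that $L_j\zeta=0$. Let $\omega\in C_c^\infty(\R^{2d})$ be radial with integral $1$. Let $\rho$ be the entire function whose Fourier transform $\hat\rho\in C_c^\infty(\R)$ is a given function equal to $1$ near $0$. Then $\Theta^0:=\omega(u,v)\rho(\zeta)$ belongs to $\Sc(H)$ and has integral $1$. Put
\[\Theta:=(2d+2+u\cdot\partial_u+v\cdot\partial_v+2t\partial_t)\Theta^0 .\]

\smallskip\noindent\textbf{Claim.} \emph{There are $\Psi_j,\Xi,\Xi'\in\Sc(H)$ such that}
\[\Theta=\sum_jL_j^t\Psi_j+(B^h)^t\Xi,\qquad (A^h)^t\Xi=0,\qquad \Xi=(T^n)^t\Xi'.\]

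\noindent\emph{Proof of the claim.} Since $\omega$ is radial, $\sum_jL_j((u_j+iv_j)\omega)=(2d+u\cdot\partial_u+v\cdot\partial_v)\omega$. Therefore
\[\Theta=\sum_jL_j\big((u_j+iv_j)\Theta^0\big)+2\omega\cdot(\rho(\zeta)+\zeta\rho'(\zeta)).\]
The function $\rho+\zeta\rho'$ has Fourier transform $-\tau\hat\rho'(\tau)$, which vanishes near $0$. So the last term equals $\Theta_++\overline{\Theta_-}$ for two packets $\Theta_\pm$. By Lemma \ref{div} and (\ref{dict}), $\Theta_+$ is a sum of terms $L_j\Psi$ with $\Psi$ a packet.

Let $\chi$ be an obstruction with $\langle\chi,Bg\rangle=1$, and put $\Pi\psi=\langle\psi,g\rangle\chi$. Then $A^*\Pi=0$, and $\psi-B^*\Pi\psi$ is orthogonal to $g$ for every $\psi$. Hence
\[1=B^*\Pi+\sum_ja_j^*S_j(1-B^*\Pi).\]
Apply this to the profile of $\Theta_-$ and put $\Xi_0=D^{-w_B/2}\Pi^\#\Theta_-$. By (\ref{dict}) and (\ref{hom}), $(A^h)^*\Xi_0=0$, and $\Theta_--(B^h)^*\Xi_0$ is a sum of terms $L_j^*\Psi$ with $\Psi$ a packet. Now conjugate and take $\Xi=\overline{\Xi_0}$. The function $\Xi'$ exists because $T$ is invertible on packets. This proves the claim.

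\smallskip
Fix a ball $\Omega_0$ with closure in $\Omega$, and $\kappa\in C_c^\infty(\Omega)$ equal to $1$ near that closure. For a distribution $V$ on $\Omega$, for $\Psi\in\Sc(H)$ and $r\ge1$, define a function of $p\in\Omega_0$ by
\[I_r(V,\Psi)(p):=\int V(q)\,\kappa(q)\,r^{2d+2}\,\Psi(\delta_r(p^{-1}q))\,dq .\]
Write $\equiv$ for equality up to a term whose norm in $C^K(\Omega_0)$ decays faster than every power of $r$. If $q$ is in the support of $d\kappa$, then $|\delta_r(p^{-1}q)|\ge cr$ with $c>0$. Integration by parts therefore gives, for $\D$ left invariant and homogeneous of weight $w$,
\[I_r(V,\D^t\Psi)\equiv r^{-w}I_r(\D V,\Psi).\]
Together with the claim and the equations satisfied by $G$, this yields
\[I_r(G,\Theta)\equiv r^{-w_B}I_r(A^hU-E,\Xi)\equiv-r^{-w_B}I_r(E,\Xi)\equiv-r^{-w_B-2n}I_r(T^nE,\Xi').\]
Each derivative in $p$ costs at most a factor $Cr^2$, so $I_r(T^nE,\Xi')$ is $O(r^{2d+2+2K})$ in $C^K(\Omega_0)$. Thus $I_r(G,\Theta)=O(r^{-2})$ in $C^K(\Omega_0)$.

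By the definition of $\Theta$ we have $r\,\partial_rI_r(G,\Theta^0)=I_r(G,\Theta)$. So $I_r(G,\Theta^0)$ converges in $C^K(\Omega_0)$ as $r\to\infty$. It converges to $G$ in $L^1(\Omega_0)$, because $\Theta^0$ has integral $1$. The lemma follows.
\end{proof}

\subsection{Chains of waves}

We now construct irregular solutions of a bilinear equation. Fix $k\ge0$ and put
\[\sigma=2k+1,\qquad M=3\sigma+1 .\]
For $r\geq1$ and a smooth function $F$ on $H$, let
\[\|F\|_r=\max_{|W|\le M}r^{-{\rm wt}\,W}\sup|WF|,\qquad [F]_r=\max_{|W|=M}r^{-{\rm wt}\,W}\sup|WF| .\]
These quantities are invariant under conjugation. We have $\|FF'\|_r\le C\|F\|_r\|F'\|_r$ and, for $r\le r'$,
\begin{equation}\label{gain}
\|F\|_{r'}\le\|F\|_r,\qquad [F]_{r'}\le(r/r')^M\|F\|_r .
\end{equation}

Fix a CR packet $\Phi$ with profile $\mu(\eta,\tau)g(s)$, where $\mu$ is real, is supported in the unit ball about $(0,2\pi)$, and $\mu(0,2\pi)>0$. Poisson summation in $(v,t)$ gives
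\[\theta(p):=\sum_{\gamma\in\Gamma}\Phi(\gamma^{-1}p)=c\,e^{2\pi it}\sum_{n\in\Z^d}e^{2\pi i\,n\cdot v}e^{-\pi|u+n|^2},\qquad c>0 .\]
So $|\theta|^2$ is a nonzero smooth $\Z^{2d}$-periodic function of $(u,v)$. We scale $\Phi$ so that its mean is $1$. Let $p_1,\dots,p_N$ be the points $(u,v,0)$ of a regular grid in $[0,1)^{2d}$. By convergence of Riemann sums,
\begin{equation}\label{grid}
\Big\|1-\frac1N\sum_\nu|\theta(p_\nu\,\cdot)|^2\Big\|_1\longrightarrow0\qquad\text{as the mesh tends to }0.
\end{equation}

A \emph{wave} of scale $r$, degree $\le n$ and height $\le\varepsilon$ is a function $\W=\mathsf S_r(P_\gamma\Phi)$. Here $\gamma$ runs over a left translate of $\Gamma$, and the $P_\gamma$ are polynomials of degree at most $n$ with coefficients bounded by $\varepsilon$. Since $\mu$ is real, $\overline\Phi\circ\iota=\Phi$. As $\iota\Gamma=\Gamma$, it follows that $\overline\W\circ\iota$ is a wave with the same scale, degree and height.

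In this subsection $C$ denotes constants depending only on $d$, $k$ and $\Phi$. By (\ref{sum}), $\|\W\|_r\le C\varepsilon$ when $n\le2M$. The next lemma says that the product of a wave and a slowly varying function is very close to a wave.

\begin{lemma}\label{mod}
Let $\W$ be a wave of scale $r$, degree $\le n\le M$ and height $\le\varepsilon$, and let $\|F\|_r<\infty$. There is a wave $F\star\W$ of scale $r$, degree $\le n+M$ and height $\le C\varepsilon\|F\|_r$ such that
\[\|F\W-F\star\W\|_r\le C\varepsilon[F]_r .\]
\end{lemma}
\begin{proof}
After a dilation we may assume $r=1$. Let $Q_\gamma$ be the ordinary Taylor polynomial of degree $M-1$ at $q=0$ of the function $q\mapsto F(\gamma q)$, and let $R_\gamma$ be the remainder. By (\ref{words}) and left invariance, the coefficients of $Q_\gamma$ are bounded by $C\|F\|_1$, and the partial derivatives of order $M$ of $F(\gamma q)$ are bounded by $C[F]_1(1+|q|)^M$. By Taylor's formula, all partial derivatives of $R_\gamma$ of order at most $M$ are bounded by $C[F]_1(1+|q|)^{2M}$.

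Put $F\star\W=\mathsf S_1(Q_\gamma P_\gamma\Phi)$. Then $F\W-F\star\W=\mathsf S_1(R_\gamma P_\gamma\Phi)$, and the estimate follows from (\ref{sum}) and the rapid decay of $\Phi$.
\end{proof}

\begin{proposition}\label{rep}
There are integers $R\ge2$ and $N\geq1$, depending only on $d$ and $k$, with the following property. Let $\phi\in C_c^\infty(H)$, and let $r_0=1$ and $r_j\ge Rr_{j-1}$ for $j\ge1$. Then
\[\phi=\frac1N\sum_{\nu=1}^N\big(f_\nu\overline{f'_\nu}+h_\nu+\overline{h'_\nu}\big),\]
where each of the functions $f_\nu,f_\nu',h_\nu,h_\nu'$ is a series $\sum_{j\ge1}\W_j$, with $\W_j$ a wave of scale $r_j$, degree $\le2M$ and height $O(R^{-\sigma j})$.
\end{proposition}

\begin{proof}
The number $R$ is chosen at the end. Given $R$, choose the grid so that the norm in (\ref{grid}) is at most $R^{\sigma-M}$. Put $\varepsilon_j=R^{-\sigma j}$. The identity is linear in $(\phi,f,h,\overline{h'})$, so we may assume $\|\phi\|_1\le\varepsilon_1^2$.

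We construct the $j$th terms $f_{\nu,j},f'_{\nu,j},h_{\nu,j},h'_{\nu,j}$ by induction. Write $f_\nu^j=\sum_{1\le l\le j}f_{\nu,l}$, and likewise for the other three series, and let
\[\Delta_j=\phi-\frac1N\sum_\nu\big(f^j_\nu\overline{f'^{\,j}_\nu}+h^j_\nu+\overline{h'^{\,j}_\nu}\big).\]
We shall keep the inequality $\|\Delta_j\|_{r_j}\le\varepsilon_{j+1}^2$, which holds for $j=0$.

Assume it holds for $j-1$. The function $\theta_{\nu,j}(p)=\theta(p_\nu\delta_{r_j}p)$ is a wave of scale $r_j$, degree $0$ and height $1$. Define
\begin{align*}
f'_{\nu,j}&=\varepsilon_j\theta_{\nu,j},& f_{\nu,j}&=(\varepsilon_j^{-1}\Delta_{j-1})\star\theta_{\nu,j},\\
h_{\nu,j}&=-\overline{f'^{\,j-1}_\nu}\star f_{\nu,j},& h'_{\nu,j}&=-\overline{f^{j-1}_\nu}\star f'_{\nu,j}.
\end{align*}
By Lemma \ref{mod} and (\ref{gain}), $f_{\nu,j}$ has height at most $C\varepsilon_j$, and
\[\big\|f_{\nu,j}\overline{f'_{\nu,j}}-\Delta_{j-1}|\theta_{\nu,j}|^2\big\|_{r_j}\le C\varepsilon_j^2R^{-M}.\]
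The same bound on the heights holds at the earlier steps. So, if $F$ is $f_\nu^{j-1}$ or $f'^{\,j-1}_\nu$, then (\ref{gain}) gives
\[\|F\|_{r_j}\le C\sum_{l<j}\varepsilon_l\le C,\qquad [F]_{r_j}\le C\sum_{l<j}\varepsilon_lR^{-M(j-l)}\le C\varepsilon_jR^{\sigma-M}.\]
By Lemma \ref{mod} again, $h_{\nu,j}$ and $h'_{\nu,j}$ have degree at most $2M$ and height at most $C\varepsilon_j$, and
\[\big\|f_{\nu,j}\overline{f'^{\,j-1}_\nu}+h_{\nu,j}\big\|_{r_j}+\big\|f^{j-1}_\nu\overline{f'_{\nu,j}}+\overline{h'_{\nu,j}}\big\|_{r_j}\le C\varepsilon_j^2R^{\sigma-M}.\]
Averaging over $\nu$, we see that $\Delta_j$ differs from $\Delta_{j-1}\big(1-\frac1N\sum_\nu|\theta_{\nu,j}|^2\big)$ by a function of norm at most $C\varepsilon_j^2R^{\sigma-M}$. By the choice of the grid,
\[\|\Delta_j\|_{r_j}\le C\varepsilon_j^2R^{\sigma-M}=CR^{-1}\varepsilon_{j+1}^2 .\]
Here $C$ does not depend on $R$, $N$ or $j$, so any $R\ge\max(2,C)$ closes the induction. All the series converge uniformly and $\Delta_j\to0$.
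\end{proof}

In contrast, a generic polynomial has no very smooth representation of this kind.

\begin{lemma}\label{count}
Let $n,N\geq1$. There are $K\ge n$ and $\phi\in\Q[\vec x]$ such that the equation
\begin{equation}\label{bil}
\frac1N\sum_{\nu=1}^N\big(f_\nu\tilde f_\nu+h_\nu+\tilde h_\nu\big)=\phi
\end{equation}
has no solution of class $C^K$, on any nonempty open set, in which $f_\nu,h_\nu$ are killed by $L_1^n,\dots,L_d^n$ and $\tilde f_\nu,\tilde h_\nu$ are killed by the mirrors of these operators.
\end{lemma}
\begin{proof}
The operator $L_j^n$ and its mirror have order $n$ and polynomial coefficients. Each equals $\partial_{u_j}^n$ plus terms of lower order in $\partial_u$. By induction on the order in $\partial_u$, the $K$-jet at $p$ of each of the $4N$ functions is a polynomial function of $p$ and of those derivatives which have order less than $n$ in every $u_j$. There are at most $n^d(K+1)^{d+1}$ such derivatives.

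A polynomial of degree at most $K$ is determined by $p$ and its $K$-jet at $p$. So the polynomials of degree at most $K$ for which (\ref{bil}) is solvable somewhere lie in the image of a polynomial map defined on a complex space of dimension at most $2d+1+4Nn^d(K+1)^{d+1}$. For large $K$ this is less than $\binom{K+2d+1}{2d+1}$. Take $\phi$ rational and outside the Zariski closure of the image.
\end{proof}

\subsection{An integrability criterion}

\begin{theorem}\label{crit}
Fix $d\ge1$ and $k\ge0$. From a finite list of tests on $\R^d$, whose coefficients are polynomials over $\Q(i)$ in parameters $\vec c$, one can compute a family $\Sigma_{\vec c}$ in $2d+1$ independent variables such that, for every complex value of $\vec c$:
\begin{enumerate}
\item[(a)] if some test is obstructed, then $\Sigma_{\vec c}$ is not weakly integrable;
\item[(b)] if all the tests are solvable, then $\Sigma_{\vec c}$ is $C^k$-integrable;
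\item[(c)] if $k=0$, one test is nearly solvable and the others are solvable, then $\Sigma_{\vec c}$ is classically integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $R,N$ from Proposition \ref{rep}, and $K,\phi$ from Lemma \ref{count} with $n=4M+1$. These data depend only on $d$ and $k$. Let $w\ge1$ bound the weights in all the tests, and put $b=2w+4M$ and $K'=K+b+4M$.

A \emph{block} consists of the following unknowns: $F$ and $G_\alpha$ (for $\alpha\in\N^d$, $|\alpha|\le4M$), of order $b$; and, for each $\alpha$ and each test $(A,B)$, an unknown $U$ of order $w$ and an unknown $E$ of order $K'+d+2$. Its equations are
\begin{equation}\label{block}
F=\sum_{|\alpha|\le4M}(L^*)^\alpha G_\alpha,\qquad L_jG_\alpha=0,\qquad A^hU=B^hG_\alpha+E,
\end{equation}
and its \emph{output} is $D^bF$. A \emph{mirror block} is obtained by replacing all these operators, including $D^b$, by their mirrors. Composition with $\iota$ exchanges the solutions of the two kinds of block.

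The system $\Sigma_{\vec c}$ consists of $2N$ blocks with outputs $f_\nu,h_\nu$, of $2N$ mirror blocks with outputs $\tilde f_\nu,\tilde h_\nu$, and of equation (\ref{bil}). It is put in the form (\ref{sys}) as in Section \ref{convert}.

\smallskip\noindent\emph{Proof of (a).} Suppose there is a weak solution. In each block, Lemma \ref{reg} gives $G_\alpha\in C^{K'}$ for all $\alpha$, so the output is of class $C^K$. The commutation relations show that $L_j^{4M+1}$ kills each $(L^*)^\alpha G_\alpha$, and hence kills the output. The corresponding statements hold for the mirror blocks. This contradicts Lemma \ref{count}.

\smallskip\noindent\emph{Proof of (b) and (c).} In case (b) let $r_j=R^j$. In case (c) choose $r_j\in\Lambda$ with $r_j\ge Rr_{j-1}$. With $\varepsilon_j=R^{-\sigma j}$, in both cases
\begin{equation}\label{conv}
\sum_j\varepsilon_jr_j^{2k}<\infty .
\end{equation}
For each test we have functions $\psi_{r_j}$ as in the definition of near solvability; for a solvable test we take $\psi_{r_j}=\psi$.

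Apply Proposition \ref{rep} to a compactly supported function equal to $\phi$ on the unit ball. Then (\ref{bil}) holds on that ball, with $\tilde f_\nu=\overline{f'_\nu}$ and $\tilde h_\nu=\overline{h'_\nu}$. The functions $f_\nu$, $h_\nu$, $\tilde f_\nu\circ\iota$ and $\tilde h_\nu\circ\iota$ all have the form
\[f=\sum_j\mathsf S_{r_j}(P_{j,\gamma}\Phi),\]
where $\deg P_{j,\gamma}\le2M$ and the coefficients of $P_{j,\gamma}$ are $O(\varepsilon_j)$. It remains to show that such an $f$ is the output of a solution of (\ref{block}) with the regularity required in Section \ref{convert}.

For $\deg P\le2M$, the function $P\Phi$ is a packet. Moreover $L^\beta(P\Phi)=(L^\beta P)\Phi=0$ if $|\beta|>4M$, since $L_j$ lowers the weighted degree of a polynomial. So Lemma \ref{poly} applies to $\Psi_{j,\gamma}:=D^{-b}(P_{j,\gamma}\Phi)$. The packets $\varepsilon_j^{-1}\Psi_{j,\gamma}$ and $\varepsilon_j^{-1}\Psi_{j,\gamma}^{(\alpha)}$ lie in a bounded subset of a finite dimensional space. Define
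\begin{align*}
F&=\sum_jr_j^{-2b}\,\mathsf S_{r_j}(\Psi_{j,\gamma}),\\
G_\alpha&=\sum_jr_j^{-2b-|\alpha|}\,\mathsf S_{r_j}\big(\Psi^{(\alpha)}_{j,\gamma}\big),\\
U&=\sum_jr_j^{w_B-w_A-2b-|\alpha|}\,\mathsf S_{r_j}\big(D^{(w_B-w_A)/2}\Psi^{(\alpha)}_{j,\gamma}[\psi_{r_j}]\big),\\
E&=\sum_jr_j^{w_B-2b-|\alpha|}\,\mathsf S_{r_j}\big(D^{w_B/2}\Psi^{(\alpha)}_{j,\gamma}[A\psi_{r_j}-Bg]\big).
\end{align*}
By (\ref{sum}) and (\ref{hom}), the equations (\ref{block}) and $D^bF=f$ hold term by term.

A word of length at most $b+k$, applied to the $j$th term of $F$ or of $G_\alpha$, gives a function that is $O(\varepsilon_jr_j^{2k})$. A word of length at most $w+k$, applied to the $j$th term of $U$, gives $O(\varepsilon_jr_j^{1+3w-2b+2k})$, which is also $O(\varepsilon_jr_j^{2k})$. Any word applied to the $j$th term of $E$ gives $O(r_j^{-1})$. By (\ref{words}) and (\ref{conv}), we conclude that $F,G_\alpha\in C^{b+k}$, $U\in C^{w+k}$ and $E\in C^\infty$.
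\end{proof}

\begin{remark}
By Lemma \ref{count}, none of the systems $\Sigma_{\vec c}$ has a smooth solution. Prolongation therefore declares all of them inconsistent, including those that are $C^k$-integrable.
\end{remark}

\section{Algorithmic Aspects}\label{sec3}

\subsection{Some tools from computability theory}\label{tools}

We use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat} in the following form.

\begin{proposition}\label{dprm}
For every computably enumerable set $J\subseteq\N^a$ there is a polynomial $Q$ over $\Z$ such that $n\in J$ if and only if $Q(n,n')=0$ for some tuple $n'$ of natural numbers. Consequently, no algorithm decides whether a polynomial over $\Z$ has a zero in natural numbers.
\end{proposition}

For the following standard notions see \cite[Chapters 3 and 4]{Mos}. A subset of $\R^\ell$, or of any recursively presented Polish space, is \emph{effectively closed} if its complement is the union of a computably enumerable list of basic open sets. A set is $\Sigma^0_2$ if it is the union of a uniformly effectively closed sequence. A set $S\subseteq\R^\ell$ is $\Sigma^1_1$ if it is the projection of an effectively closed subset of $\R^\ell\times\N^\N$. The class $\Sigma^1_1$ is closed under uniform countable unions and under projection along any recursively presented Polish space. It contains non-Borel subsets of $\R$. It also contains subsets of $\N$ which are $\Sigma^1_1$-complete under many-one reductions, and these are not arithmetical.

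\begin{lemma}\label{normal}
If $S\subseteq\R^\ell$ is $\Sigma^0_2$ (respectively $\Sigma^1_1$), there is an effectively closed set $Z\subseteq\R^{\ell+1}$ such that $\vec c\in S$ if and only if $(\vec c,\xi)\in Z$ for some real (respectively irrational) number $\xi$.
\end{lemma}
\begin{proof}
If $S=\bigcup S_n$ with $S_n$ uniformly effectively closed, take $Z=\bigcup S_n\times\{n\}$. In the second case, identify $\N^\N$ with the irrational numbers of $(0,1)$ by continued fractions. Each cylinder becomes the set of irrationals in an open interval with rational endpoints. So an effectively closed subset of $\R^\ell\times\N^\N$ is the trace of an effectively closed subset of $\R^\ell\times[0,1]$.
\end{proof}

\subsection{Arithmetic tests}

In one variable $s$, let $\Nn=\frac18(-\partial^2+4s^2-2)$. It has weight $2$. Let $e_n$ be the real multiple of $H_{2n}(\sqrt2s)e^{-s^2}$ of norm $1$, where $H_l$ is the $l$th Hermite polynomial. The $e_n$ form an orthonormal basis of the even functions, and $\Nn e_n=ne_n$. We expand $e^{-s^2/2}=\sum_ng_ne_n$. The $g_n$ decay rapidly, and \emph{none of them is zero}, because
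\[\sum_l\frac{z^l}{l!}\int H_l(\sqrt2s)\,e^{-3s^2/2}\,ds=\int e^{2\sqrt2sz-z^2-3s^2/2}\,ds=\sqrt{2\pi/3}\;e^{z^2/3}.\]

\begin{lemma}\label{t1}
Let $d=1$ and $c\in\C$. The test $A=(\Nn-c)a_1^*$, $B=\Nn-c$ is solvable if $c\in\N$, and obstructed otherwise.
\end{lemma}
\begin{proof}
If $c\in\N$, the function $g-\langle g,g\rangle e_c/g_c$ is orthogonal to $g$. By Lemma \ref{div} it equals $a_1^*\psi$ with $\psi\in\Sc(\R)$, and then $A\psi=Bg$. If $c\notin\N$, let $\chi=\sum_ng_ne_n/(n-\bar c)$. Then $B^*\chi=g$, so $A^*\chi=a_1g=0$ and $\langle\chi,Bg\rangle=\langle g,g\rangle\neq0$.
\end{proof}

Now let $d\geq4$, and let $\Nn_j$ denote $\Nn$ acting in the variable $s_j$, for $j<d$. For $n\in\N^{d-1}$ write $e_n=\prod_{j<d}e_{n_j}(s_j)$ and $g_n=\prod_{j<d}g_{n_j}$, so that $g=\sum_ng_ne_ne^{-s_d^2/2}$.

\begin{lemma}\label{t2}
Let $P$ be a complex polynomial in $d-1$ variables, and consider the test
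\[\mathsf T(P):\qquad A=\partial_d+P(\Nn_1,\dots,\Nn_{d-1})\,s_d,\qquad B=1.\]
It is solvable if ${\rm Re}\,P(n)\ge1$ for all $n\in\N^{d-1}$. It is obstructed if ${\rm Re}\,P(n)<0$ for some $n\in\N^{d-1}$.
\end{lemma}
\begin{proof}
For ${\rm Re}\,\lambda\ge1$, the function $\varphi_\lambda(s)=\int_0^se^{\lambda(x^2-s^2)/2}e^{-x^2/2}dx$ satisfies
\[\varphi_\lambda'+\lambda s\varphi_\lambda=e^{-s^2/2},\qquad|\varphi_\lambda(s)|\le|s|e^{-s^2/2}.\]
Differentiating the equation shows that each Schwartz seminorm of $\varphi_\lambda$ is bounded by a polynomial in $|\lambda|$. So in the first case $\psi=\sum_ng_ne_n\varphi_{P(n)}(s_d)$ lies in $\Sc(\R^d)$, and $A\psi=g$.

In the second case $\chi=e_n\exp(\overline{P(n)}s_d^2/2)$ lies in $\Sc(\R^d)$ and $A^*\chi=0$. Also $\langle\chi,g\rangle$ is $g_n$ times a Gaussian integral, so it is nonzero.
\end{proof}

\begin{lemma}\label{t3}
Let $\xi\in\R$. The test $A=(\Nn_1+1)\xi-\Nn_2+\Nn_3$, $B=1$ is obstructed if $\xi$ is rational, and nearly solvable if $\xi$ is irrational.
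\end{lemma}
\begin{proof}
Put $\lambda_n=(n_1+1)\xi-n_2+n_3$. If $\xi$ is rational, then $\lambda_n=0$ for some $n$, and $\chi=e_ne^{-s_d^2/2}$ is an obstruction.

If $\xi$ is irrational, let $p_j/q_j$ be its convergents, and let $\Lambda=\{q_{j+1}:j\ge1\}$. By the best approximation property,
\[|q\xi-p|\ge|q_j\xi-p_j|>\frac1{2q_{j+1}}\qquad\text{for all integers }p\text{ and }1\le q<q_{j+1}.\]
For $r\in\Lambda$ put $\psi_r=\sum_{n_1+1<r}\lambda_n^{-1}g_ne_ne^{-s_d^2/2}$. In this sum $|\lambda_n|^{-1}\le2r$, so the family $r^{-1}\psi_r$ is bounded. The difference $g-A\psi_r$ is the part of the expansion of $g$ with $n_1+1\ge r$, and this decays faster than every power of $r$.
\end{proof}

\subsection{There is no decision method}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $Q\in\Z[c_1,\dots,c_\ell]$. Apply Theorem \ref{crit}, with $d=1$, to the $\ell$ tests of Lemma \ref{t1} with parameters $c_1,\dots,c_\ell$. Turn the $c_j$ into unknown constants and add the equation $Q(\vec c)=0$.

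If $Q$ has a zero in $\N^\ell$, then all the tests are solvable at that zero, and the system is $C^k$-integrable. Otherwise, a weak solution on a ball would have some $c_j\notin\N$. The corresponding test would be obstructed, contrary to Theorem \ref{crit}(a). Proposition \ref{dprm} completes the proof.
\end{proof}

\subsection{The solvability loci of a family}

\begin{lemma}\label{pos}
For each effectively closed set $Z\subseteq\R^{\ell+1}$ there is a polynomial $P(\vec w,n)$ over $\Z$, where $n$ is a tuple of at least three variables, with the following property. If $\vec w\in Z$, then $P(\vec w,n)\ge1$ for all natural $n$. If $\vec w\in\R^{\ell+1}\setminus Z$, then $P(\vec w,n)<0$ for some natural $n$.
\end{lemma}
\begin{proof}
For $n^+,n^-\in\N^{\ell+1}$ and $n_0\in\N$, put $\vec a=n^+-n^-$ and $q=n_0+1$. Let $J$ be the set of $(n^+,n^-,n_0)$ such that the closed ball with center $\vec a/q$ and radius $(\ell+2)/q$ does not meet $Z$. By compactness of the ball, $J$ is computably enumerable. Take $Q$ as in Proposition \ref{dprm}, let $n=(n^+,n^-,n_0,n')$, and put
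\[P=\sum_j(qw_j-a_j)^2-(\ell+1)+(\ell+2)\,Q(n)^2 .\]
Let $\vec w\in Z$. If $Q(n)\ne0$, then clearly $P\ge1$. If $Q(n)=0$, then $|q\vec w-\vec a|>\ell+2$, and again $P\geq1$.

Let $\vec w\notin Z$. Take $q$ large, and let $\vec a$ be an integer point nearest to $q\vec w$. Then the ball misses $Z$, so $Q(n)=0$ for some $n'$. For this $n$ we have $P\le(\ell+1)/4-(\ell+1)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
\emph{Sufficiency.} Take $Z$ from Lemma \ref{normal} and $P(\vec c,\xi,n)$ from Lemma \ref{pos}. Let $d-1$ be the length of $n$. Consider the two tests
\[\mathsf T\big(1+i\xi(n_1-n_2)\big),\qquad\mathsf T\big(P(\vec c,\xi,n)\big),\]
for $\vec c\in\R^\ell$ and $\xi\in\C$. By Lemma \ref{t2}, the first is solvable if $\xi$ is real and obstructed otherwise. For real $\xi$, the second is solvable if $(\vec c,\xi)\in Z$ and obstructed otherwise.

For (ii), apply Theorem \ref{crit} to these two tests, with $k+1$ in place of $k$, and turn $\xi$ into an unknown constant. If $\vec c\in S$, both tests are solvable for some $\xi$. So the system is $C^{k+1}$-integrable, and hence $C^{k,\alpha}$-integrable. If $\vec c\notin S$, then for each $\xi\in\C$ one of the tests is obstructed, so there is no weak solution.

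For (i), add the test of Lemma \ref{t3} and proceed in the same way with $k=0$. If $\vec c\in S$, there is an irrational $\xi$ with $(\vec c,\xi)\in Z$, and Theorem \ref{crit}(c) gives a classical solution. If $\vec c\notin S$, then each $\xi\in\C$ is nonreal, or rational, or real with $(\vec c,\xi)\notin Z$. In each case one of the three tests is obstructed, so there is no weak solution.

\smallskip\noindent\emph{Necessity.} It is enough to consider solutions on closed cubes $I$ with rational vertices. A continuous pair $(\vec y,\vec z)$ on $I$ is a classical solution if and only if two conditions hold: $\vec g$ vanishes at all rational points of $I$; and along each rational segment parallel to the $x_j$ axis, the increment of $y_i$ equals the integral of $f_{ij}$. These conditions define an effectively closed set of triples $(\vec c,\vec y,\vec z)$, uniformly in $I$. Hence the classical locus is $\Sigma^1_1$.

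For $C^{k,\alpha}$ solutions, adjoin the derivatives of $\vec y,\vec z$ up to order $k$ as further continuous functions, linked by integral identities of the same kind. Require all these functions to be bounded by $n$ and $\alpha$-H\"older with constant $n$. By the Arzel\`a--Ascoli theorem they then range over an effectively compact space, uniformly in $(I,n)$. The projection of an effectively closed set along such a space is effectively closed. The union over all $(I,n)$ is the $C^{k,\alpha}$ locus, which is therefore $\Sigma^0_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The necessity argument above is uniform in the system, so the two decision problems are $\Sigma^1_1$ and $\Sigma^0_2$. They are complete by Theorem \ref{thmB}, applied to a $\Sigma^1_1$-complete and a $\Sigma^0_2$-complete subset of $\N$. The number $d$ in its proof depends only on the set $Z$, and dummy independent variables can be added, so a single $m$ serves in all cases. A non-Borel $\Sigma^1_1$ subset of $\R$ gives the second statement.

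Finally, having a solution with $\vec z$ H\"older continuous, or a computable classical solution on a rational cube, is an arithmetical property of $\Sigma$. It implies classical integrability, which is not arithmetical. So the two properties are different.
\end{proof}

\begin{remark}
Two questions are left open. We do not know whether Theorem \ref{thmA} holds for $m=2$. For $k\ge1$, our arguments show that $C^k$-integrability is $\Sigma^0_2$-hard and belongs to $\Sigma^1_1$, but they do not determine its exact position.
\end{remark}

\end{document}
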